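\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}{Problem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\vp}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dens}{dens}
\allowdisplaybreaks

\begin{document}

\title{Smooth approximation of mappings\\ on nonseparable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a Hilbert space of any dimension and $Y$ any Banach space. We show
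that every $C^1$ mapping from an open subset of $X$ into $Y$ can be approximated
by $C^\infty$ mappings in the $C^1$-fine topology. Thus the theorem of Moulis
holds without separability. We deduce this from results on the approximation of
Lipschitz mappings by smooth Lipschitz mappings. They cover all smooth spaces with
an unconditional basis of any cardinality. With an arbitrarily small increase of
the Lipschitz constant, they also cover all subspaces of $L_p(\mu)$, $1<p<\infty$,
which have the approximation property.
\end{abstract}

\section{Introduction}\label{S:1}

A theorem of Moulis \cite{Mo} from 1971 says that a $C^1$ mapping from the
separable Hilbert space into a Banach space can be approximated, together with its
derivative, by $C^\infty$ mappings. It was extended to smooth separable spaces
with an unconditional basis in \cite{AFGJL}. H\'ajek and Johanis \cite{HJ1}
showed that on these spaces every Lipschitz mapping is a uniform limit of smooth
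mappings with controlled Lipschitz constants, and that this property implies
$C^1$-fine approximation.

We are concerned with the problem of removing separability from these theorems.
To our knowledge it has been open already for Hilbert spaces. Our main results
are as follows. Throughout, spaces are real, $k\in\N\cup\{\infty\}$, and a
\emph{bump} is a nonzero real function with bounded support.

\begin{thmA}
Let $X$ be a Banach space with an unconditional basis, of any cardinality, and
with a Lipschitz $C^k$ bump. There is a constant $C$ such that for every Banach
space $Y$, every Lipschitz $f:X\to Y$ and every $\vp>0$ there is a
$g\in C^k(X,Y)$ with
\[
\sup_{x\in X}\|f(x)-g(x)\|\le\vp\quad\text{and}\quad \Lip(g)\le C\Lip(f).
\]
\end{thmA}

The second result needs no basis, and its constant is optimal.

\begin{thmB}
Let $1<p<\infty$, and suppose that $k<p$ or that $p$ is an even integer. Let $X$
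be a Banach space with the approximation property which is isomorphic to a
subspace of $L_p(\mu)$, for an arbitrary measure $\mu$. Then for every Banach
space $Y$, every Lipschitz $f:X\to Y$ and every $\vp>0$ there is a
$g\in C^k(X,Y)$ with
\[
\sup_{x\in X}\|f(x)-g(x)\|\le\vp\quad\text{and}\quad \Lip(g)\le \Lip(f)+\vp.
\]
\end{thmB}

\begin{corC}
Let $X$ and $k$ be as in Theorem A or Theorem B; for instance, let $X$ be any
Hilbert space and $k=\infty$. Let $Y$ be a Banach space, $\Omega\subset X$ open,
$f\in C^1(\Omega,Y)$, and $\vp:\Omega\to(0,\infty)$ continuous. Then there is a
$g\in C^k(\Omega,Y)$ such that
\[
\|f(x)-g(x)\|\le\vp(x)\quad\text{and}\quad\|Df(x)-Dg(x)\|\le\vp(x),
\qquad x\in\Omega .
\]
\end{corC}

Another consequence is the $C^1$ Whitney extension theorem for mappings between
arbitrary Hilbert spaces (Corollary \ref{C:Whitney}). Theorem B seems to be new
also when $X$ is separable.

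The earlier results are collected in \cite[Chapter 7]{HJ2} and
\cite[Section 2]{JZ}. Theorem A was known for $X=c_0(\Gamma)$. More generally,
its conclusion was known when $X$ has a bi-Lipschitz embedding into some
$c_0(\Gamma)$ with $C^k$ coordinates and, in addition, $X$ or $Y$ is an absolute
Lipschitz retract. For $k=1$ and such targets $Y$, this applies to subspaces of
$L_p(\mu)$ of density less than $\aleph_\omega$. The case in which $k=1$, $X$ is
superreflexive and $Y$ is finite-dimensional was also known; for Hilbert spaces
it goes back to Lasry and Lions \cite{LL}. A statement for real functions on
weakly compactly generated spaces appears in the preprint \cite{FK}, which we do
not use.

Embeddings into $c_0(\Gamma)$ cannot give our theorems. Neither the spaces
$\ell_p(\Lambda)$ with $\Lambda$ large \cite{PR} nor $C[0,\omega_1]$ \cite{PHK}
embed uniformly into any $c_0(\Gamma)$. We return instead to the idea of Moulis,
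which is to compose $f$ with a smooth Lipschitz perturbation of the identity that
cuts off the tail of a vector. For Theorem A we define the tail by the size of the
coordinates rather than by their position. For Theorem B we use induction on the
density. The difficulty there is that a cut-off multiplies the Lipschitz constant
by a fixed factor, and the number of cut-offs is unbounded. We remove this loss by
means of a partition of unity built from the martingale square function.

In Section \ref{S:2} we reduce the problem to the construction of suitable
perturbations of the identity. Section \ref{S:3} contains the proof of Theorem A
and its analogue for the spaces $C[0,\alpha]$. The partition of unity is
constructed in Section \ref{S:4}, and Theorem B is proved in Section \ref{S:5}.
We refer to \cite{DGZ,HJ2} for smoothness and to \cite{HMVZ} for nonseparable
Banach spaces.

\section{A criterion for smooth Lipschitz approximation}\label{S:2}

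The arguments in this section are standard; compare \cite{HJ1} and
\cite[Chapter 7]{HJ2}. We include them because we need the exact constants.

\begin{defin}
A Banach space $X$ has property $A_k(C)$ if for every Banach space $Y$, every
Lipschitz $f:X\to Y$ and every $\vp>0$ there is a $g\in C^k(X,Y)$ with
$\sup\|f-g\|\le\vp$ and $\Lip(g)\le C\Lip(f)+\vp$.
\end{defin}

Finite-dimensional spaces have $A_\infty(1)$, by convolution.

If $X$ has a Lipschitz $C^k$ bump, then after a translation, a dilation and a
composition with a real function we obtain $b\in C^k(X,[0,1])$ and constants
$R,M$ with
\begin{equation}\label{E:bump}
b(x)=1\ \text{ if }\|x\|\le1,\qquad b(x)=0\ \text{ if }\|x\|\ge R,\qquad
\Lip(b)\le M .
\end{equation}
Note that $Db(x)=0$ if $\|x\|\ge R$.

A biorthogonal system $(e_\gamma,e^*_\gamma)_{\gamma\in\Gamma}$ is a \emph{strong
M-basis} of $X$ if
$x\in\overline{\spn}\{e_\gamma:e_\gamma^*(x)\ne0\}$ for all $x\in X$.
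Unconditional bases are strong M-bases, and every reflexive space has a strong
M-basis \cite[Section 5.1]{HMVZ}. We call $X$ \emph{$k$-admissible} if it has a
strong M-basis and a Lipschitz $C^k$ bump.

\begin{lem}\label{L:pu}
Let $X$ be $k$-admissible, and let $\mathcal U$ be a family of open subsets of $X$
with union $\Omega$. There are Lipschitz functions $\psi_i\in C^k(X,[0,1])$,
$i\in I=\bigsqcup_{n\ge1}I_n$, which form a locally finite partition of unity on
$\Omega$, such that each $\supp\psi_i$ lies in some $U_i\in\mathcal U$, and for
each $n$ the sets $\supp\psi_i$, $i\in I_n$, are pairwise disjoint.
\end{lem}

\begin{proof}
Normalize the M-basis by $\|e_\gamma^*\|=1$, so that
$Jx=(e^*_\gamma(x))_\gamma$ is a contraction from $X$ into $c_0(\Gamma)$. Order
$\Gamma$ linearly. Consider the countably many tuples
$\tau=(m,a,r,s_1,\dots,s_4)$, where $m\ge0$, $a\in\Q^m$, and $r>0$ and
$0<s_1<\dots<s_4$ are rational.

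The norm of $c_0(\Gamma)$ can be approximated by $C^\infty$ norms (use the
construction in \cite[Theorem V.1.5]{DGZ}). So there is a Lipschitz
$\beta_\tau\in C^\infty(c_0(\Gamma),[0,1])$ with $\beta_\tau(u)=1$ for
$\|u\|\le s_1$ and $\beta_\tau(u)=0$ for $\|u\|\ge s_2$. Take
$\theta_\tau\in C^\infty(\R,[0,1])$ with $\theta_\tau(t)=0$ for $|t|\le s_3$ and
$\theta_\tau(t)=1$ for $|t|\ge s_4$. For $F=\{\gamma_1<\dots<\gamma_m\}$ put
\[
\phi_{\tau,F}(x)=b\Big(\frac1r\Big(x-\sum_{l=1}^m a_le_{\gamma_l}\Big)\Big)\,
\beta_\tau(1_{\Gamma\setminus F}Jx)\prod_{\gamma\in F}\theta_\tau(e^*_\gamma(x)).
\]
For fixed $\tau$ these functions have a common Lipschitz constant, and their
supports are at distance at least $s_3-s_2$ from each other. Keep only those whose
support lies in a member of $\mathcal U$.

For every $x\in\Omega$ one of the functions we kept equals $1$ near $x$. Indeed,
choose $r$ so that the ball of radius $(R+1)r$ around $x$ lies in a member of
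$\mathcal U$. For small $t>0$ the finite set $F=\{\gamma:|e^*_\gamma(x)|\ge t\}$
admits an $a$ with $\|x-\sum a_le_{\gamma_l}\|<r$. Then choose
$\|1_{\Gamma\setminus F}Jx\|<s_1<\dots<s_4<t$.

Enumerate the tuples, let $(\phi_i)_{i\in I_n}$ be the functions kept for the
$n$-th tuple, and let $\Phi_n$ be their sum. It is a Lipschitz $C^k$ function with
values in $[0,1]$. The functions $\psi_i=\phi_i\prod_{l<n}(1-\Phi_l)$,
$i\in I_n$, are as required.
\end{proof}

We will use the lemma in the following way. Let $h:\Omega\to Y$, and let
$g_i\in C^k(U_i,Y)$ and $\delta_i>0$ satisfy
\begin{equation}\label{E:fine}
\sup_{U_i}\|g_i-h\|\le\frac{2^{-n}\delta_i}{1+\Lip(\psi_i)},\qquad i\in I_n .
\end{equation}
Put $g=\sum\psi_ig_i$ and $\delta(x)=\max\{\delta_i:x\in\supp\psi_i\}$. Since
$\sum D\psi_i=0$ on $\Omega$, we have
$Dg-\sum\psi_iDg_i=\sum D\psi_i\otimes(g_i-h)$. Each $I_n$ contributes at most one
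term at a given point, so
\begin{equation}\label{E:glue}
\|g(x)-h(x)\|\le\delta(x),\qquad
\Big\|Dg(x)-\sum_i\psi_i(x)Dg_i(x)\Big\|\le\delta(x).
\end{equation}

\begin{prop}\label{P:crit}
Let $X$ be $k$-admissible and $C\ge1$. Suppose that for every $\delta>0$ there is
a $\Psi\in C^k(X,X)$ such that
\begin{enumerate}
\item[(i)] $\|\Psi(x)-x\|\le\delta$ and $\|D\Psi(x)\|\le C+\delta$ for all
$x\in X$;
\item[(ii)] every point of $X$ has a neighbourhood which $\Psi$ maps into a closed
subspace with property $A_k(1)$.
\end{enumerate}
Then $X$ has $A_k(C)$.
\end{prop}

\begin{proof}
Let $f:X\to Y$ be $L$-Lipschitz and put $h=f\circ\Psi$. Let $U$ be open with
$\Psi(U)\subset E$, where $E$ has $A_k(1)$. By approximating $f|_E$ we see that
$h|_U$ is a uniform limit of $C^k$ mappings whose derivatives are bounded by
$(L+\delta)(C+\delta)$. Apply Lemma \ref{L:pu} to the family of all such $U$, and
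use \eqref{E:fine} and \eqref{E:glue} with $\delta_i=\delta$. We obtain
$g\in C^k(X,Y)$ with $\|g-f\|\le(L+1)\delta$ and
$\Lip(g)\le(L+\delta)(C+\delta)+\delta$.
\end{proof}

If $\Psi$ is $C$-Lipschitz, satisfies (ii), and $\Psi-\mathrm{id}$ is bounded,
then the mappings $x\mapsto t\Psi(x/t)$, with $t>0$ small, satisfy (i) and (ii).
So a single such $\Psi$ suffices.

\begin{prop}\label{P:fine}
If $X$ is $k$-admissible and has $A_k(C)$ for some $C$, then the conclusion of
Corollary C holds for $X$.
\end{prop}

\begin{proof}
Fix $x_0\in\Omega$, and put $T=Df(x_0)$, $\delta_0=\vp(x_0)/4$ and
$\eta=\delta_0/(2C+2)$. Choose a closed ball $B\subset\Omega$ around $x_0$ on
which $\vp\ge2\delta_0$ and $\|Df-T\|\le\eta$. Composing $f-T$ with the radial
retraction onto $B$ gives a $2\eta$-Lipschitz mapping on $X$. Hence on the interior
of $B$ the mapping $f$ is a uniform limit of $C^k$ mappings $g_0$ with
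$\|Dg_0-T\|\le(2C+1)\eta$, and so $\|Dg_0-Df\|\le\delta_0$.

Apply Lemma \ref{L:pu} to the interiors of these balls. Use \eqref{E:fine} with
$h=f$ and with $\delta_i$ the number $\delta_0$ belonging to $U_i$. By
\eqref{E:glue}, $\|g(x)-f(x)\|\le\delta(x)$ and
$\|Dg(x)-Df(x)\|\le2\delta(x)\le\vp(x)$.
\end{proof}

Under the assumption on $k$ in Theorem B, the norm of $L_p(\mu)$ is $C^k$ away from
the origin \cite[Theorem V.1.1]{DGZ}. Therefore all the spaces in Theorems A and B
are $k$-admissible, and Corollary C follows from these theorems.

We will also use the following fact. If $K$ is compact, $Z$ is a Banach space and
$\phi\in C^k(Z,\R)$, then
\begin{equation}\label{E:omega}
v\mapsto\phi\circ v\quad\text{is a $C^k$ mapping from $C(K,Z)$ into $C(K)$.}
\end{equation}
This follows from Taylor's formula, because $D^l\phi(z+h)\to D^l\phi(z)$ as
$h\to0$, uniformly for $z$ in the compact set $v(K)$.

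\section{Proof of Theorem A}\label{S:3}

Fix an even function $\varphi\in C^\infty(\R,[0,1])$ which is nonincreasing on
$[0,\infty)$, equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put
$\sigma(s)=\int_0^s\varphi$. Then $\sigma$ is odd and $1$-Lipschitz,
$\sigma(s)=s$ for $|s|\le1$, and
\begin{equation}\label{E:sigma}
0\le s\sigma'(s)\le\sigma(s)\le\min(s,2)\qquad\text{for }s\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem A]
After renorming we may assume that the basis $(e_\gamma)_{\gamma\in\Gamma}$ is
normalized and $1$-unconditional. We write $x=\sum x_\gamma e_\gamma$, and we take
$b$ as in \eqref{E:bump}. For $t\ne0$ define the truncation of $x$ at height $t$ by
\[
S(t,x)=\sum_{\beta\in\Gamma}t\,\sigma(x_\beta/t)\,e_\beta .
\]
Near a given point $(t,x)$, the vector $S(t,x)-x$ is supported in a fixed finite
set. Hence $S$ is $C^\infty$ on $(\R\setminus\{0\})\times X$. With $u=s/t$ we have
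$t\,\partial_t\big(t\sigma(s/t)\big)=t\big(\sigma(u)-u\sigma'(u)\big)$. Comparing
coordinates and using \eqref{E:sigma}, we obtain
\begin{align}
&\|D_xS(t,x)\|\le1\quad\text{and}\quad
 |t|\,\|\partial_tS(t,x)\|\le\|S(t,x)\|,\label{E:S1}\\
&\|S(t,x)\|\text{ is nondecreasing in $|t|$ and tends to $0$ as $t\to0$},
 \label{E:S2}\\
&\Big\|\sum_{|x_\beta|\le|t|}x_\beta e_\beta\Big\|\le\|S(t,x)\|.\label{E:S3}
\end{align}
Put $a_\gamma(x)=1-b\big(S(x_\gamma,x)\big)$ if $x_\gamma\ne0$, and
$a_\gamma(x)=0$ if $x_\gamma=0$. Define
\[
\Psi(x)=\sum_{\gamma\in\Gamma}a_\gamma(x)\,x_\gamma e_\gamma .
\]
So a coordinate is deleted when the truncation of $x$ at its height has small norm.

Given $x$, use \eqref{E:S2} to choose $t\in(0,1)$ with $\|S(t,x)\|<1/2$, and let
$F$ be the finite set $\{\gamma:|x_\gamma|\ge t/2\}$. If $\|y-x\|<t/2$ and
$\gamma\notin F$, then $|y_\gamma|<t$ and $\|S(t,y)\|<1$, so $a_\gamma(y)=0$ by
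\eqref{E:S2}. In particular $a_\gamma$ vanishes near every point with
$x_\gamma=0$, and is therefore $C^k$ on $X$. It follows that $\Psi$ is $C^k$, and
that it maps a neighbourhood of each point into a finite-dimensional subspace.

Next fix $x$ and let
\[
G=\{\gamma:x_\gamma\ne0,\ \|S(x_\gamma,x)\|<R\},\qquad
x_G=\sum_{\gamma\in G}x_\gamma e_\gamma .
\]
Then $\|x_G\|\le R$. Indeed, if $G\ne\emptyset$, apply \eqref{E:S3} with
$t=x_\gamma$, where $\gamma\in G$ maximizes $|x_\gamma|$. If $\gamma\notin G$, then
$a_\gamma(x)x_\gamma=x_\gamma$ and $Da_\gamma(x)=0$. Hence
$\|\Psi(x)-x\|\le R$. For $\gamma\in G$ and $h\in X$, \eqref{E:S1} gives
\[
|Da_\gamma(x)h|\le M\Big(\|h\|+R\frac{|h_\gamma|}{|x_\gamma|}\Big).
\]
Thus for every $\gamma\in\Gamma$
\[
|(D\Psi(x)h)_\gamma|\le(1+MR)|h_\gamma|+M\|h\|\,|(x_G)_\gamma|,
\]
and so $\|D\Psi(x)\|\le1+2MR$. By Proposition \ref{P:crit} and the remark after
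it, $X$ has $A_k(1+2MR)$. This proves the theorem, since for nonconstant $f$ we may
assume that $\vp\le\Lip(f)$.
\end{proof}

The criterion also applies to $C[0,\omega_1]$, and to all ordinal intervals.

\begin{thm}\label{T:ord}
For every ordinal $\alpha$ the space $C[0,\alpha]$ has $A_\infty(1)$, and it
satisfies the conclusion of Corollary C with $k=\infty$.
\end{thm}

\begin{proof}
The space has an equivalent $C^\infty$ norm \cite{Ha}. The function $1$ and the
functions $1_{(\beta,\alpha]}$, $\beta<\alpha$, form a transfinite Schauder basis,
hence a strong M-basis. So $C[0,\alpha]$ is $\infty$-admissible, and by
Proposition \ref{P:fine} it suffices to prove $A_\infty(1)$.

We use induction on $\alpha$. The finite case is clear. If $\alpha$ is an infinite
successor, then $[0,\alpha]$ is homeomorphic to a shorter interval. Let $\alpha$ be
a limit ordinal, and put
\[
\Psi(x)(\xi)=x(\xi)-\sigma\big(x(\xi)-x(\alpha)\big),\qquad \xi\le\alpha .
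\]
Then $\Psi$ is $C^\infty$ by \eqref{E:omega}, and $\|\Psi(x)-x\|\le2$. Since
$(D\Psi(x)h)(\xi)$ is a convex combination of $h(\xi)$ and $h(\alpha)$, we have
$\|D\Psi(x)\|\le1$. Each $x$ has a neighbourhood which is mapped into the space of
functions constant on $(\beta,\alpha]$, for some $\beta<\alpha$. That space is
isometric to $C[0,\beta+1]$, so Proposition \ref{P:crit} applies.
\end{proof}

\section{A partition of unity on $L_p$}\label{S:4}

In this section $p$ and $k$ are as in Theorem B, and $\kappa$ is an infinite
cardinal. The letter $c$ denotes constants which depend only on $p$ and may change
from line to line. Let
\[
Z=L_p\big(\kappa\times\{0,1\}^\kappa\big),
\]
with counting measure on $\kappa$ and the usual product measure on
$\{0,1\}^\kappa$. By the theorems of Kakutani and Maharam (see \cite{La}), every
subspace of an $L_p(\mu)$ of density at most $\kappa$ is isometric to a subspace of
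$Z$. We fix a function $b$ of the norm of $Z$ which satisfies \eqref{E:bump} with
$R=M=2$.

For $\alpha\le\kappa$ let $E_\alpha$ be the conditional expectation on
$\{0,1\}^\kappa$ with respect to the coordinates below $\alpha$. Put
\[
(P_\alpha z)(\xi,\cdot)=
\begin{cases}E_\alpha z(\xi,\cdot)&\text{if }\xi<\alpha,\\
0&\text{if }\xi\ge\alpha,\end{cases}
\qquad Q_\alpha=I-P_\alpha,
\]
and $\Delta_\alpha=P_{\alpha+1}-P_\alpha$ for $\alpha<\kappa$. The $P_\alpha$ are
contractive projections with $P_\alpha P_\beta=P_{\min(\alpha,\beta)}$, $P_0=0$
and $P_\kappa=I$. For each $z$ the map $\alpha\mapsto P_\alpha z$ is continuous on
$[0,\kappa]$. Hence the linear span $Z_0$ of the spaces $\Delta_\alpha Z$ is dense
in $Z$. The range of $P_\alpha$ is an $L_p$-space. It is finite-dimensional if
$\alpha$ is finite, and has density $|\alpha|$ otherwise.

For $z\in Z_0$ let
\[
N(z)=\Big\|\Big(\sum_\alpha|\Delta_\alpha z|^2\Big)^{1/2}\Big\|_p .
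\]
Burkholder's square function inequality \cite{Bu}, applied on each fibre
$\{\xi\}\times\{0,1\}^\kappa$, shows that $N$ extends to a norm on $Z$ with
\[
K^{-1}\|z\|\le N(z)\le K\|z\|,
\]
where $K$ depends only on $p$. For $u\in\ell_\infty(\kappa)$ the multiplier
$M_uz=\sum u_\alpha\Delta_\alpha z$ satisfies $N(M_uz)\le\|u\|_\infty N(z)$. In
particular $N(Q_\alpha z)$ is nonincreasing in $\alpha$.

We begin with a transfinite form of the cut-off of Moulis.

\begin{lem}\label{L:cut}
There is a $\Phi\in C^k(Z,Z)$ with $\|\Phi(z)-z\|\le c$ and $\|D\Phi(z)\|\le c$
for all $z$, such that every point has a neighbourhood which $\Phi$ maps into
$P_\gamma Z$ for some $\gamma<\kappa$.
\end{lem}

\begin{proof}
By \eqref{E:omega}, $u(z)=(1-b(Q_\alpha z))_{\alpha<\kappa}$ defines a $C^k$
mapping into $\ell_\infty(\kappa)$, and $\Lip(u)\le4$. Thus $\Phi(z)=M_{u(z)}z$ is
$C^k$. Given $z$, let $\xi$ be the least ordinal with $\|Q_\xi z\|<2$. For
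$\alpha<\xi$ we have $u_\alpha(z)=1$ and $Du_\alpha(z)=0$. Therefore
\[
z-\Phi(z)=M_{1-u(z)}Q_\xi z,\qquad
D\Phi(z)h=M_{u(z)}h+M_{Du(z)h}Q_\xi z,
\]
which gives both estimates. The open sets $\{y:\|Q_\gamma y\|<1/2\}$,
$\gamma<\kappa$, cover $Z$. On such a set $\|Q_\alpha y\|<1$, and so
$u_\alpha(y)=0$, for all $\alpha\ge\gamma$.
\end{proof}

The constant $c$ in Lemma \ref{L:cut} is too large for an induction. We now
construct random cut-off points whose distributions depend on $z$ in a Lipschitz
way for the total variation norm. Put $\theta=\min(1,p-1)$ and $q=\max(p,2)$. Fix a
nondecreasing $\chi\in C^\infty(\R,[0,1])$ which is $0$ on $(-\infty,1]$ and $1$ on
$[2,\infty)$.

Let $n\ge2$ and $r_1>0$, and put $r_{j+1}=n^{-1/\theta}r_j$. For $1\le j\le n$ and
$\alpha\le\kappa$ define
\[
m_\alpha(z)=N(Q_\alpha z)^p,\qquad
a^j_\alpha(z)=\chi\big(m_\alpha(z)/r_j^p\big).
\]
Define $\lambda^j(z)=(\lambda^j_\alpha(z))_{\alpha<\kappa}$ by
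\[
\lambda^j_0=1-a^j_0,\qquad \lambda^j_{\alpha+1}=a^j_\alpha-a^j_{\alpha+1},\qquad
\lambda^j_\alpha=0\ \text{ for limit ordinals }\alpha .
\]
The function $\alpha\mapsto a^j_\alpha(z)$ is continuous and nonincreasing, and
it vanishes at $\kappa$. Hence $\lambda^j(z)$ is a probability vector in
$\ell_1(\kappa)$.

\begin{lem}\label{L:main}
For all $z,z'\in Z$,
\begin{equation}\label{E:main}
\frac1n\sum_{j=1}^n r_j\|\lambda^j(z)-\lambda^j(z')\|_1
\le c\,n^{-1/q}\|z-z'\| .
\end{equation}
\end{lem}

\begin{proof}
Each coordinate $\lambda^j_\alpha$ is continuous, so by Fatou's lemma we may assume
that $z,z'\in Z_0$. Along a line $z+th$ in $Z_0$ only finitely many coordinates of
$\lambda^j$ are nonzero, and they are $C^1$ functions of $t$. It therefore suffices
to estimate the derivatives at $t=0$, which we denote by dots.

Fix $z,h\in Z_0$. All families $(y_\alpha)$ below are continuous step functions of
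$\alpha$ with finitely many steps, and they vanish for large $\alpha$. We write
$\Var_\xi(y)=\sum_{\alpha\ge\xi}|y_\alpha-y_{\alpha+1}|$, and note that
$|y_\alpha|\le\Var_\xi(y)$ for $\alpha\ge\xi$.

We claim that if $\xi\le\zeta$ and $h=Q_\zeta h$, then
\begin{equation}\label{E:var}
\Var_\xi(\dot m)\le c\,N(Q_\xi z)^{p-1-\theta}\,N(Q_\zeta z)^{\theta}\,N(h).
\end{equation}
Put $v_\beta=\Delta_\beta z$, $w_\beta=\Delta_\beta h$,
$S_\alpha=(\sum_{\beta\ge\alpha}v_\beta^2)^{1/2}$ and
$W=(\sum_\beta w_\beta^2)^{1/2}$. Then $m_\alpha=\int S_\alpha^p$ and
\[
\dot m_\alpha=p\int\sum_{\beta\ge\zeta}1_{\alpha\le\beta}\,
S_\alpha^{p-2}\,v_\beta w_\beta ,
\]
where at each point of the measure space we omit the terms with $v_\beta=0$. For
fixed $\beta$ the function $\alpha\mapsto S_\alpha^{p-2}$ is monotone on
$[\xi,\beta]$. Hence
\[
\Var_\xi(\dot m)\le2p\int\sum_{\beta\ge\zeta}
\max\big(S_\xi^{p-2},S_\beta^{p-2}\big)\,|v_\beta w_\beta| .
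\]
If $p\ge2$, the integrand is at most $S_\xi^{p-2}S_\zeta W$ by the Cauchy--Schwarz
inequality. If $p<2$, we use $v_\beta^2=S_\beta^2-S_{\beta+1}^2$ to bound it by
\[
W\Big(\sum_{\beta\ge\zeta}S_\beta^{2(p-2)}v_\beta^2\Big)^{1/2}
\le W\Big(\int_0^{S_\zeta^2}s^{p-2}\,ds\Big)^{1/2}
=\frac{S_\zeta^{p-1}W}{\sqrt{p-1}} .
\]
In both cases the integrand is at most $c\,S_\xi^{p-1-\theta}S_\zeta^\theta W$, and
\eqref{E:var} follows from H\"older's inequality.

Now let $h\in Z_0$ be arbitrary. For $j\le n+1$ let $\xi_j$ be the least ordinal
with $m_{\xi_j}(z)<2r_j^p$. Then $\xi_1\le\dots\le\xi_{n+1}$ and
$N(Q_{\xi_j}z)\le2r_j$. We have
\[
\dot a^j_\alpha=r_j^{-p}\,\chi'(m_\alpha/r_j^p)\,\dot m_\alpha ,
\]
and this is $0$ for $\alpha<\xi_j$. Since $m_\alpha$ is monotone in $\alpha$, both
the supremum and the variation of $\alpha\mapsto\chi'(m_\alpha/r_j^p)$ are at most
$\int|\chi''|$. Thus
\[
\|\dot\lambda^j\|_1\le|\dot a^j_{\xi_j}|+\Var_{\xi_j}(\dot a^j)
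\le c\,r_j^{-p}\Var_{\xi_j}(\dot m).
\]
For $\alpha\ge\xi_j$ the number $\dot m_\alpha$ is a linear function of
$Q_{\xi_j}h=h_j+Q_{\xi_{j+1}}h$, where $h_j=(P_{\xi_{j+1}}-P_{\xi_j})h$. Apply
\eqref{E:var} to $h_j$ with $\xi=\zeta=\xi_j$, and to $Q_{\xi_{j+1}}h$ with
$\xi=\xi_j$ and $\zeta=\xi_{j+1}$. As $(r_{j+1}/r_j)^\theta=1/n$, we get
\begin{equation}\label{E:onescale}
r_j\|\dot\lambda^j\|_1\le c\Big(N(h_j)+\frac1nN(h)\Big).
\end{equation}
The $h_j$ are disjoint blocks of $h$, so $\sum_jN(h_j)^q\le N(h)^q$. For $p\ge2$
this follows from $\|\cdot\|_{\ell_p}\le\|\cdot\|_{\ell_2}$, and for $p<2$ from
Minkowski's inequality. Hence $\sum_jN(h_j)\le n^{1-1/q}N(h)$. Averaging
\eqref{E:onescale} over $j$ finishes the proof.
\end{proof}

Next we make the $\lambda^j$ smooth. The constant in \eqref{E:main} is arbitrarily
small, so we can afford to lose any fixed factor. Condition (d) below is similar to
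the one defining the gentle partitions of unity of Lee and Naor \cite{LN}.

\begin{prop}\label{P:gentle}
Assume that $Z$ has $A_k(C_0)$ for some $C_0$, and let $\delta>0$. Then there are
$n\in\N$, numbers $\rho_1,\dots,\rho_n\in(0,\delta]$ and mappings
$\pi^1,\dots,\pi^n\in C^k(Z,\ell_1(\kappa))$ such that
\begin{enumerate}
\item[(a)] $\sum_\alpha\pi^j_\alpha(z)=1$ and $\|\pi^j(z)\|_1\le1+\delta$ for all
$j$ and $z$;
\item[(b)] $\pi^j_\alpha(z)=0$ whenever $\|Q_\alpha z\|>\rho_j$;
\item[(c)] every point has a neighbourhood on which, for some $\gamma<\kappa$, all
$\pi^j_\alpha$ with $\alpha>\gamma$ vanish;
\item[(d)] $\frac1n\sum_{j=1}^n\rho_j\|D\pi^j(z)h\|_1\le\delta\|h\|$ for all
$z,h\in Z$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $L=c\,n^{-1/q}$ be the constant in \eqref{E:main}, and choose $n$ so large that
$16K(C_0+2)L\le\delta$. Take $r_1=\delta/(4K)$ and put $\rho_j=4Kr_j$. Define
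$w^j:Z\to\ell_\infty(\kappa)$ by
\[
w^j_0(z)=b\Big(\frac{z}{2Kr_j}\Big),\qquad
w^j_{\beta+1}(z)=b\Big(\frac{Q_{\beta+1}z}{2Kr_j}\Big)
\Big(1-b\Big(\frac{2KQ_\beta z}{r_j}\Big)\Big),
\]
and $w^j_\alpha=0$ for limit ordinals $\alpha$. These mappings are Lipschitz, and
they are $C^k$ by \eqref{E:omega}. They satisfy (b). They also satisfy (c), with
the neighbourhoods $\{z:\|Q_\gamma z\|<r_n/(4K)\}$.

If $\lambda^j_\alpha(z)\ne0$, then $N(Q_\alpha z)\le2r_j$; if moreover
$\alpha=\beta+1$, then $N(Q_\beta z)\ge r_j$. So $w^j_\alpha(z)=1$, and
$Dw^j_\alpha(z)=0$ because $1$ is the maximum of $w^j_\alpha$. With coordinatewise
products this reads
\begin{equation}\label{E:w}
w^j(z)\lambda^j(z)=\lambda^j(z),\qquad (Dw^j(z)h)\,\lambda^j(z)=0 .
\end{equation}

Choose $\eta\in(0,1/4]$ with $(1+\eta)/(1-\eta)\le1+\delta$ and
$\eta\,r_j\Lip(w^j)\le L$ for all $j$. By Lemma \ref{L:main} the mapping
$z\mapsto(r_j\lambda^j(z)/n)_{j\le n}$ into the $\ell_1$-sum of $n$ copies of
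$\ell_1(\kappa)$ is $L$-Lipschitz. Applying $A_k(C_0)$ to it, we find
$\nu^j\in C^k(Z,\ell_1(\kappa))$ with
\[
\|\nu^j(z)-\lambda^j(z)\|_1\le\eta,\qquad
\frac1n\sum_jr_j\|D\nu^j(z)h\|_1\le(C_0+1)L\|h\| .
\]
Put $\tilde\nu^j=w^j\nu^j$. By \eqref{E:w} we have
$\|\tilde\nu^j-\lambda^j\|_1\le\eta$ and
\[
D\tilde\nu^j(z)h=w^j(z)\,D\nu^j(z)h+(Dw^j(z)h)\big(\nu^j(z)-\lambda^j(z)\big).
\]
Consequently $\frac1n\sum_jr_j\|D\tilde\nu^j(z)h\|_1\le(C_0+2)L\|h\|$.

Finally let $s_j=\sum_\alpha\tilde\nu^j_\alpha$, so that $|s_j-1|\le\eta$, and put
$\pi^j=\tilde\nu^j/s_j$. Then (a), (b) and (c) hold. Moreover
\[
\|D\pi^j(z)h\|_1\le\frac{1+\|\pi^j(z)\|_1}{s_j(z)}\,\|D\tilde\nu^j(z)h\|_1
\le4\|D\tilde\nu^j(z)h\|_1 ,
\]
so (d) follows from the choice of $n$.
\end{proof}

\section{Proof of Theorem B}\label{S:5}

We need two classical facts about a reflexive space $X$.
\begin{enumerate}
\item[(F1)] If $\tau$ is an infinite cardinal, every subspace of $X$ of density at
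most $\tau$ lies in a $1$-complemented subspace of density at most $\tau$
(Lindenstrauss \cite{Li}).
\item[(F2)] If $X$ is separable and has the approximation property, then it has the
metric approximation property (Grothendieck, see \cite[Theorem 1.e.15]{LT}).
\end{enumerate}
In the situation of (F2), for every finite-dimensional $E\subset X$ and $\delta>0$
there is a finite rank operator $T$ with $T|_E=I$ and $\|T\|\le1+\delta$. Indeed,
take $T=S+(I-S)\Pi$, where $\Pi$ is a projection onto $E$ and $S$ is a finite rank
contraction sufficiently close to the identity on $E$.

In the next lemma $Z$ and $\kappa$ are as in Section \ref{S:4}.

\begin{lem}\label{L:T}
Let $X$ be a closed subspace of $Z$ with the approximation property, equipped with
a norm such that $\|x\|\le\|x\|_X\le d\,\|x\|$. Let $\alpha<\kappa$, $\rho>0$ and
$0<\delta\le1$. There is an operator $T:X\to X$ with $\|T\|_X\le1+\delta$ such that
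\[
\|x-Tx\|_X\le9d\rho\qquad\text{whenever }x\in X\text{ and }\|Q_\alpha x\|\le\rho .
\]
Its range is finite-dimensional if $\kappa=\aleph_0$, and has density at most
$|\alpha|+\aleph_0$ in general.
\end{lem}

\begin{proof}
Let $A=\{x\in X:\|Q_\alpha x\|\le\rho\}$. It suffices to find a subspace
$E\subset X$ of the stated size such that every point of $A$ is within $3\rho$ of
$E$ in the norm of $Z$. Then (F1) or (F2) provides $T$ with $T|_E=I$, and
$\|I-T\|_X\le3$ gives the estimate. Note that $\|x-y\|\le3\rho$ whenever
$x,y\in A$ and $\|P_\alpha x-P_\alpha y\|\le\rho$.

If $\kappa>\aleph_0$, choose at most $|\alpha|+\aleph_0$ points of $A$ whose images
are dense in $P_\alpha A$, and let $E$ be their span.

If $\kappa=\aleph_0$, then $P_\alpha$ has finite rank. Let $E_0=X\cap P_\alpha Z$,
and write $P_\alpha X=E_0\oplus V$. Then $A=E_0+A'$, where
$A'=\{x\in A:P_\alpha x\in V\}$. The set $A'$ is bounded. Otherwise we could
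normalize an unbounded sequence in $A'$ and find a subsequence converging to a unit
vector in $X\cap V=\{0\}$. Choose finitely many points of $A'$ whose images are
$\rho$-dense in $P_\alpha A'$, and let $E$ be spanned by these points and $E_0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
We have to show that $X$ has $A_k(1)$. This is true in finite dimensions. So let
$X$ be infinite-dimensional, put $\kappa=\dens X$, and assume that the theorem
holds for all spaces of density less than $\kappa$. We may assume that $X$ is a
subspace of $Z$, with $\|x\|\le\|x\|_X\le d\,\|x\|$.

Each $P_\gamma Z$, $\gamma<\kappa$, is an $L_p$-space which is finite-dimensional
or has density less than $\kappa$. Hence it has $A_k(1)$. By Lemma \ref{L:cut} and
Proposition \ref{P:crit}, $Z$ has $A_k(C_0)$ for some $C_0$.

Let $0<\delta\le1$, and take $n$, $\rho_j$ and $\pi^j$ from Proposition
\ref{P:gentle}. For $j\le n$ and $\alpha<\kappa$ let $T_{j,\alpha}$ be the operator
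given by Lemma \ref{L:T} for $\alpha$, $\rho_j$ and $\delta$. Define
\[
\Psi:X\to X,\qquad
\Psi(x)=\frac1n\sum_{j=1}^n\sum_{\alpha<\kappa}\pi^j_\alpha(x)\,T_{j,\alpha}x .
\]
For each $j$ the bilinear mapping
$(u,x)\mapsto\sum_\alpha u_\alpha T_{j,\alpha}x$ is bounded on
$\ell_1(\kappa)\times X$. Hence $\Psi$ is $C^k$.

By (b), if $\pi^j_\alpha(x)\ne0$ or $D\pi^j_\alpha(x)\ne0$, then
$\|Q_\alpha x\|\le\rho_j$, and therefore $\|T_{j,\alpha}x-x\|_X\le9d\rho_j$.
Together with (a) this gives
\[
\|\Psi(x)-x\|_X\le9d(1+\delta)\delta .
\]
Also by (a), $\sum_\alpha D\pi^j_\alpha(x)h=0$. Thus for $h\in X$
\[
D\Psi(x)h=\frac1n\sum_{j,\alpha}\pi^j_\alpha(x)\,T_{j,\alpha}h
+\frac1n\sum_{j,\alpha}\big(D\pi^j_\alpha(x)h\big)\,(T_{j,\alpha}x-x),
\]
and (a) and (d) yield
\[
\|D\Psi(x)h\|_X\le\big((1+\delta)^2+9d\delta\big)\|h\|_X .
\]

By (c), every point has a neighbourhood which $\Psi$ maps into the closed span of
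the ranges of the $T_{j,\alpha}$ with $j\le n$ and $\alpha\le\gamma$, for some
$\gamma<\kappa$. If $\kappa=\aleph_0$, this span is finite-dimensional. Otherwise
its density is at most $|\gamma|+\aleph_0<\kappa$, and by (F1) it lies in a
complemented subspace of $X$ of density less than $\kappa$. That subspace has the
approximation property, so it has $A_k(1)$ by the inductive hypothesis. Since
$\delta$ was arbitrary, Proposition \ref{P:crit} shows that $X$ has $A_k(1)$.
\end{proof}

We conclude with an application to extension. Let $A\subset X$ be closed. A mapping
$f:A\to Y$ satisfies \emph{Whitney's condition} if there is a continuous
$G:A\to\mathcal L(X,Y)$ such that for all $x\in A$ and $\vp>0$ the mapping
$f-G(x)$ is $\vp$-Lipschitz on a neighbourhood of $x$ in $A$. Johanis and
Zaj\'\i\v cek \cite[Theorem 1]{JZ}, building on work of Jim\'enez-Sevilla and
S\'anchez-Gonz\'alez, proved that every such $f$ has an extension in $C^1(X,Y)$,
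provided that for some constant $C$ the following two conditions hold.
\begin{enumerate}
\item[(LE)] Every $L$-Lipschitz mapping from a subset of $X$ into $Y$ has a
$CL$-Lipschitz extension to $X$.
\item[(LA)] Every $L$-Lipschitz mapping from $X$ into $Y$ is a uniform limit of
$CL$-Lipschitz $C^1$ mappings.
\end{enumerate}
(They state (LA) on the open unit ball and observe that the two forms are
equivalent.) Condition (LE) holds for $X=L_p(\mu)$ and $Y=L_s(\nu)$ when
$1<s\le2\le p<\infty$. This is Kirszbraun's theorem for $p=s=2$, and is proved in
\cite{Ba,NPSS} in general. Theorem B supplies (LA), and we obtain the following.

\begin{cor}\label{C:Whitney}
Let $X=L_p(\mu)$ and $Y=L_s(\nu)$, where $1<s\le2\le p<\infty$ and the measures are
arbitrary. In particular, $X$ and $Y$ may be any two Hilbert spaces. A mapping from
a closed subset of $X$ into $Y$ has an extension in $C^1(X,Y)$ if and only if it
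satisfies Whitney's condition.
\end{cor}

\section{Final comments and open problems}\label{S:6}

Our results do not cover all spaces with a smooth Lipschitz bump. In Theorem B the
space $X$ needs no unconditional structure of its own, but Lemma \ref{L:main} uses
that of the ambient space.

\begin{prob}
Does every superreflexive space with the approximation property and a Lipschitz
$C^k$ bump have $A_k(1)$?
\end{prob}

The approximation property enters only through (F2), in the passage from separable
to finite-dimensional spaces.

\begin{prob}
If a subspace of $L_p[0,1]$, $1<p<\infty$, has $A_1(C)$ for some $C$, must it have
the approximation property?
\end{prob}

Finally, the gain $n^{-1/q}$ in \eqref{E:main} comes from a lower estimate for
disjoint blocks, which a general unconditional basis need not satisfy.

\begin{prob}
Do all the spaces in Theorem A have $A_k(1)$, when the basis is $1$-unconditional?
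\end{prob}

\begin{thebibliography}{AFGJL}

\bibitem[AFGJL]{AFGJL} D.~Azagra, R.~Fry, J.~G\'omez Gil, J.~A.~Jaramillo and
M.~Lovo, \emph{$C^1$-fine approximation of functions on Banach spaces with
unconditional basis}, Q. J. Math. \textbf{56} (2005).

\bibitem[Ba]{Ba} K.~Ball, \emph{Markov chains, Riesz transforms and Lipschitz
maps}, Geom. Funct. Anal. \textbf{2} (1992).

\bibitem[Bu]{Bu} D.~L.~Burkholder, \emph{Martingale transforms}, Ann. Math.
Statist. \textbf{37} (1966).

\bibitem[DGZ]{DGZ} R.~Deville, G.~Godefroy and V.~Zizler, \emph{Smoothness and
Renormings in Banach Spaces}, Longman, 1993.

\bibitem[FK]{FK} R.~Fry and L.~Keener, \emph{Approximation of Lipschitz functions
by Lipschitz, $C^p$ smooth functions on weakly compactly generated Banach spaces},
arXiv:0907.0241.

\bibitem[Ha]{Ha} R.~Haydon, \emph{Smooth functions and partitions of unity on
certain Banach spaces}, Quart. J. Math. Oxford \textbf{47} (1996).

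\bibitem[HJ1]{HJ1} P.~H\'ajek and M.~Johanis, \emph{Smooth approximations},
J. Funct. Anal. \textbf{259} (2010).

\bibitem[HJ2]{HJ2} P.~H\'ajek and M.~Johanis, \emph{Smooth Analysis in Banach
Spaces}, De Gruyter, 2014.

\bibitem[HMVZ]{HMVZ} P.~H\'ajek, V.~Montesinos, J.~Vanderwerff and V.~Zizler,
\emph{Biorthogonal Systems in Banach Spaces}, Springer, 2008.

\bibitem[JZ]{JZ} M.~Johanis and L.~Zaj\'\i\v cek, \emph{On $C^1$ Whitney extension
theorem in Banach spaces}, arXiv:2403.14317.

\bibitem[La]{La} H.~E.~Lacey, \emph{The Isometric Theory of Classical Banach
Spaces}, Springer, 1974.

\bibitem[Li]{Li} J.~Lindenstrauss, \emph{On nonseparable reflexive Banach spaces},
Bull. Amer. Math. Soc. \textbf{72} (1966).

\bibitem[LL]{LL} J.-M.~Lasry and P.-L.~Lions, \emph{A remark on regularization in
Hilbert spaces}, Israel J. Math. \textbf{55} (1986).

\bibitem[LN]{LN} J.~R.~Lee and A.~Naor, \emph{Extending Lipschitz functions via
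random metric partitions}, Invent. Math. \textbf{160} (2005).

\bibitem[LT]{LT} J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach Spaces
I}, Springer, 1977.

\bibitem[Mo]{Mo} N.~Moulis, \emph{Approximation de fonctions diff\'erentiables sur
certains espaces de Banach}, Ann. Inst. Fourier (Grenoble) \textbf{21} (1971).

\bibitem[NPSS]{NPSS} A.~Naor, Y.~Peres, O.~Schramm and S.~Sheffield, \emph{Markov
chains in smooth Banach spaces and Gromov-hyperbolic metric spaces}, Duke Math. J.
\textbf{134} (2006).

\bibitem[PHK]{PHK} J.~Pelant, P.~Holick\'y and O.~F.~K.~Kalenda, \emph{$C(K)$
spaces which cannot be uniformly embedded into $c_0(\Gamma)$}, Fund. Math.
\textbf{192} (2006).

\bibitem[PR]{PR} J.~Pelant and V.~R\"odl, \emph{On coverings of
infinite-dimensional metric spaces}, Discrete Math. \textbf{108} (1992).

\end{thebibliography}

\end{document}
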